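# A short proof of the existence and stability of time-periodic Navier–Stokes–Fourier flows in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deguchi proved that a small time-periodic force drives a unique small time-periodic flow of a viscous, heat-conducting gas in $\mathbb R^3$, and that perturbations of this flow decay at the rate of the heat equation. We give a short, self-contained proof. An exact entropy balance replaces the modified energy of the original proof, and one matrix inequality controls all frequencies. No spectral analysis, duality argument or local existence theory is needed. The proof also requires one derivative less and applies to forces that are not periodic.

## 1. Introduction

We consider, in $\mathbb R^3$, the system

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho v)=0,\\
&\rho(\partial_tv+v\cdot\nabla v)+\nabla P=\mu\Delta v+(\mu+\mu')\nabla\operatorname{div}v+\rho f,\\
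&c_V\rho(\partial_t\theta+v\cdot\nabla\theta)+\theta P_\theta\operatorname{div}v=\kappa\Delta\theta+\Psi,
\end{aligned}\tag{1.1}
$$

where $\Psi=\frac\mu2|\nabla v+\nabla v^{\mathsf T}|^2+\mu'(\operatorname{div}v)^2$. The constants satisfy $\mu,\kappa,c_V>0$ and $\frac23\mu+\mu'\ge0$. We fix $\rho_\infty,\theta_\infty>0$ and assume that $P(\rho,\theta)$ is smooth, with $P_\rho(\rho_\infty,\theta_\infty)>0$. Put

$$
u=(\rho-\rho_\infty,\ v,\ \theta-\theta_\infty),\qquad X=\dot B^{1/2}_{2,\infty}\cap\dot H^k,\qquad Y=\dot B^{-3/2}_{2,\infty}\cap\dot H^{k-1}.
$$

As usual, these spaces are realized as spaces of functions vanishing at infinity. Solutions have $\rho,\theta>0$ and are classical, meaning that $u,\partial_tu,\nabla u,\nabla^2u$ are continuous. For $k\ge4$ this regularity is automatic for solutions in $C(I;X)$, because $X\subset C_b^2$.

**Theorem 1.** *Let $k\ge4$ be an integer and let $\frac54\le s_*<\frac32$. There are $\delta_0,\varepsilon,C_0>0$, with $C_0\delta_0\le\varepsilon/2$, such that the following holds whenever $f\in C(\mathbb R;Y)$ and $\sup_t\|f(t)\|_Y\le\delta\le\delta_0$.*

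*(i) System (1.1) has a solution $\bar u\in C(\mathbb R;X)$ with $\sup_t\|\bar u\|_X\le C_0\delta$. It is the only solution on $\mathbb R$ with $\sup_t\|u\|_X\le\varepsilon$. If $f$ is $T$-periodic, so is $\bar u$.*

*(ii) If $\|u_0\|_X\le\delta$, there is a unique solution $u\in C([0,\infty);X)$ with $u(0)=u_0$. It satisfies $\sup_t\|u\|_X\le C_0\delta$.*

*(iii) If moreover $u_0-\bar u(0)\in L^p$ for some $1\le p\le2$, then for $-3(\frac1p-\frac12)<s<s_*$ and $t\ge0$,*

$$
\|(u-\bar u)(t)\|_{\dot H^s}\le C_{s,p}\,(1+t)^{-\frac s2-\frac32(\frac1p-\frac12)}\,\|u_0-\bar u(0)\|_{L^p\cap\dot H^k}.
$$

### Previous results

Ma, Ukai and Yang [10] proved existence and stability of time-periodic solutions in $\mathbb R^n$ for $n\ge5$. The barotropic case was treated by Valli [16] in bounded domains, and by Kagei and Tsuda [8] and Tsuda [14] in $\mathbb R^n$, $n\ge3$.

The best known result for (1.1) in $\mathbb R^3$ is due to Deguchi [3, Theorem 1.1], building on [2]. It is Theorem 1 for $k\ge5$, $P_\theta>0$ and periodic $f$. There (iii) is restricted to $|s|\le\frac32-\lambda$, where $\lambda>0$ is arbitrary and $\delta$ depends on $\lambda$. To recover that statement, take $s_*>\frac32-\lambda$.

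To my knowledge, [3] contains the only previous proof. Its framework has since been used for the Boltzmann equation [5, 9].

### What is new

The contribution is a simpler proof. It differs from [3] as follows.

| Task | In [3] | Here |
|---|---|---|
| Divergence form | A modified energy with tuned coefficients, and estimates of its Taylor remainders | The exact balance of mass, momentum and entropy |
| Linear and energy estimates | A spectral resolution of the symbol, and two separate energy arguments | One matrix inequality and one energy lemma |
| Decay | A duality argument, with case distinctions and a weighted norm over a continuum of indices | Two suprema, and Duhamel's formula restarted at $t/2$ |
| Existence | A local theory for a transport–parabolic iteration, then continuation | An ODE and the Arzelà–Ascoli theorem |
| Periodicity | Convergence of the iterates of the period map | Uniqueness of the small solution on $\mathbb R$ |

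The extensions to $k=4$, to non-periodic forces and to any sign of $P_\theta$ are by-products.

The function spaces, and the plan of combining Duhamel's formula with an energy estimate, are those of [2, 3]. The importance of divergence form is known from [14, 17], and deducing periodicity from uniqueness follows Yamazaki [17]. The matrix in §4 is a Kawashima-type compensator [15], the Fourier form of the cross term of Matsumura and Nishida [11]. Bony's decomposition, Friedrichs' truncation and shell-by-shell parabolic estimates are standard [1]; the last also appear in [9]. Deriving decay from a bound in a low-order norm is in the spirit of Guo and Wang [7]. Entropy as an unknown is classical in gas dynamics (see, e.g., [6]).

No result of these papers is assumed. Besides elementary analysis, we use the Gagliardo–Nirenberg inequality (§2) and the following two standard facts on a compact time interval $I$.

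**(C1)** If $\phi\in L^2(I;H^1)$ and $\partial_t\phi\in L^2(I;H^{-1})$, then $\phi\in C(I;L^2)$ and $\frac d{dt}\|\phi\|_{L^2}^2=2\langle\partial_t\phi,\phi\rangle$. See [13, Ch. III, Lemma 1.2].

**(C2)** If $v\in L^\infty(I;W^{1,\infty})$, $\phi\in L^\infty(I;L^2)$ and $(\partial_t+v\cdot\nabla)\phi\in L^1(I;L^2)$, then $\phi\in C(I;L^2)$. This follows by integrating along the flow of $v$, or from Friedrichs' commutator lemma [4, §II].

**Conventions.** We write $\|\cdot\|$ for the $L^2$ norm and $\langle t\rangle=1+t$. Unless indicated otherwise, the constants $c,C$ and those implicit in $\lesssim$ depend only on $k$, $s_*$ and the fluid. The number $\varepsilon\le1$ will be decreased finitely many times, and $\delta\le\varepsilon$ throughout.

## 2. Norms and products

Let $\Delta_j$ be the sharp Fourier projection onto $2^{j-1}<|\xi|\le2^j$. For tempered distributions $a$ with $\hat a\in L^1_{\rm loc}$, set

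$$
[a]_s=\sup_{j\le0}2^{js}\|\Delta_ja\|,\qquad \|a\|_{s,m}=[a]_s+\|\nabla^ma\|.
$$

We use $\|\cdot\|_{s,m}$ for $-\frac32\le s\le s_*$ and integers $2\le m\le k$. It is an equivalent norm on the Banach space $\dot B^s_{2,\infty}\cap\dot H^m$, and we take $\|\cdot\|_X=\|\cdot\|_{1/2,k}$ and $\|\cdot\|_Y=\|\cdot\|_{-3/2,k-1}$.

The norm becomes stronger as $s$ decreases or $m$ increases. The seminorm $[a]_s$ is log-convex in $s$. Also $[\nabla a]_{s-1}\le[a]_s$ and $\|a\|_{H^m}\lesssim\|a\|_{-1/2,m}$.

For $1\le p\le2$, the Hausdorff–Young and Hölder inequalities give

$$
\|\Delta_ja\|_{L^{p'}}\lesssim2^{3j(\frac1p-\frac12)}\|\Delta_ja\|,\qquad\|\Delta_ja\|\lesssim2^{3j(\frac1p-\frac12)}\|a\|_{L^p}.\tag{2.1}
$$

Summing over $j$ gives $\|a\|_{L^\infty}\lesssim\|a\|_{s_*,2}$ and $\|a\|_{L^4}\lesssim\|a\|_{1/2,2}$.

The Gagliardo–Nirenberg inequality [12] states that $\|\nabla^ia\|_{L^{2m/i}}\lesssim\|a\|_{L^\infty}^{1-i/m}\|\nabla^ma\|^{i/m}$ for $0\le i\le m$. With Hölder's inequality, it gives Moser's estimates

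$$
\|\nabla^ia\,\nabla^{m-i}b\|\lesssim\|a\|_{s_*,m}\|b\|_{s_*,m},\qquad\|\nabla^mF(a)\|\lesssim_F\|\nabla^ma\|.\tag{2.2}
$$

In the second estimate, $F$ is smooth near $0$ and $\|a\|_{L^\infty}$ is small.

**Lemma 2.** *If $s,s'\in[-\frac32,s_*]$ and $|s+s'|\ge\frac32-s_*$, then*

$$
\|ab\|_{(s+s')_+-\frac32,\,m}\lesssim\|a\|_{s',m}\|b\|_{s,m},\qquad\text{where }x_+=\max(x,0).
$$

*Proof.* Normalize both norms on the right to be $1$. By (2.2), we need only bound $\|\Delta_j(ab)\|$ for $j\le0$. Write $a_l=\Delta_la$ and $a_{\le l}=\sum_{i\le l}a_i$. For every $l\in\mathbb Z$ we have $\|a_l\|\lesssim2^{-ls'}$, and hence $\|a_{\le l}\|_{L^\infty}\lesssim2^{l(3/2-s')}$. The same holds for $b$ with $s$ in place of $s'$. Decompose

$$
ab=\sum_l\big(a_{\le l-3}\,b_l+a_l\,b_{\le l-3}\big)+\sum_{|l-l'|\le2}a_lb_{l'}.
$$

In the first sum, only the terms with $|l-j|\le1$ contribute to $\Delta_j(ab)$. They are $O(2^{j(3/2-s-s')})$ in $L^2$. In the second sum, only the terms with $l\ge j-3$ contribute. By (2.1) with $p=1$, their contribution is at most

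$$
C2^{3j/2}\sum_{l\ge j-3,\ |l-l'|\le2}\|a_l\|\|b_{l'}\|\lesssim2^{3j/2}\Big(1+\sum_{j-3\le l\le0}2^{-l(s+s')}\Big)\lesssim2^{j(3/2-(s+s')_+)}.
$$

Here we used $\|a_l\|+\|b_l\|\lesssim4^{-l}$ for $l>0$. Since $j\le0$, this bound also covers the first sum. ∎

**Lemma 3.** *Let $F$ be a fixed function, smooth near $0$, and let $a$ be vector-valued with $\|a\|_{1/2,m}\lesssim\varepsilon$. Then*

$$
\|F(a)b\|_{s,m}\lesssim(|F(0)|+\varepsilon)\|b\|_{s,m}\qquad\text{for }-\tfrac32\le s\le s_*,\tag{2.3}
$$

$$
\|F(a)b\|_{s-1,m}\lesssim\varepsilon\|b\|_{s,m}\qquad\text{for }0\le s\le s_*,\text{ if }F(0)=0.\tag{2.4}
$$

*Proof.* We may assume $F(0)=0$. Then $F(a)=F'(0)a+O(|a|^2)$, so $[F(a)]_{1/2}\lesssim[a]_{1/2}+\|a\|_{L^4}^2$. With (2.2), this gives $\|F(a)\|_{1/2,m}\lesssim\varepsilon$.

Now (2.4) is Lemma 2 with $s'=\frac12$. For (2.3), choose $s'\in\{\frac12,1\}$ with $|s+s'|\ge\frac14$, and note that $(s+s')_+-\frac32\le s$. ∎

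We apply Lemma 3 to differences through the mean value formula

$$
G(a_1)-G(a_2)=F(a_1,a_2)(a_1-a_2),\qquad F\text{ smooth},\quad F(0)=G'(0).
$$

Below, $F$ denotes various smooth functions of this kind, and $\mathcal B=\{u:\|u\|_X\le\varepsilon\}$.

## 3. Two forms of the equations

### The symmetric form

Let $\alpha=P_\rho(\rho_\infty,\theta_\infty)^{1/2}$. Multiplying two components of $u$ by constants, we write from now on

$$
u=(\sigma,z),\qquad z=(v,\eta),\qquad\sigma=\alpha\,\frac{\rho-\rho_\infty}{\rho_\infty},\qquad\eta=\sqrt{c_V/\theta_\infty}\,(\theta-\theta_\infty).
$$

With $g=(0,f,0)$, system (1.1) becomes

$$
\partial_tu+Lu=N(u)+g,\tag{3.1}
$$

$$
Lu=\big(\alpha\operatorname{div}v,\ \ \alpha\nabla\sigma+\beta\nabla\eta-\nu_1\Delta v-\nu_2\nabla\operatorname{div}v,\ \ \beta\operatorname{div}v-\nu_3\Delta\eta\big).
$$

Here $\beta=\rho_\infty^{-1}P_\theta(\rho_\infty,\theta_\infty)\sqrt{\theta_\infty/c_V}$, and the numbers $(\nu_1,\nu_2,\nu_3)=\rho_\infty^{-1}(\mu,\mu+\mu',\kappa/c_V)$ are positive. We need only two evident properties of $N=(N^\sigma,N^z)$:

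$$
N^\sigma(u)=-\operatorname{div}(\sigma v),\qquad N(u)=A(u,\nabla u)\,Ju,\tag{3.2}
$$

where $Ju=(u,\nabla u,\nabla^2z)$ and $A$ is smooth with $A(0)=0$. In particular,

$$
N(u_1)-N(u_2)=F(Ju_1,Ju_2)\,J(u_1-u_2),\qquad F(0)=0.\tag{3.3}
$$

Applying (2.4) with $s=\frac12$ and $m=k-2$ gives

$$
\|N(u_1)-N(u_2)\|_{H^{k-2}}\lesssim\varepsilon\|u_1-u_2\|_X\qquad(u_1,u_2\in\mathcal B).\tag{3.4}
$$

We call a solution *small* if $u(t)\in\mathcal B$ for all $t$. By (3.1) and (3.4), a small solution satisfies

$$
\|u(t)-u(t')\|_{H^{k-2}}\lesssim|t-t'|.\tag{3.5}
$$

### The balance form

To bound $[u]_{1/2}$, we will need to bound the source terms in $[\,\cdot\,]_{-3/2}$. A general product $u\nabla u$ falls in the excluded case $s+s'=0$ of Lemma 2, whereas $\nabla(u^2)$ and $|\nabla u|^2$ do not. The next lemma leaves only terms of these last two kinds.

**Lemma 4.** *There are maps $\Phi,Q,H$, smooth near $0$, with $\Phi(0)=0$, $\Phi'(0)=I$, $Q(0)=0$, $Q'(0)=0$ and each $H(u)$ bilinear, with the following property. If $u$ takes values near $0$ and solves (3.1) with an arbitrary $\mathbb R^5$-valued $g$, then*

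$$
(\partial_t+L)\Phi(u)=\operatorname{div}Q(u,\nabla u)+H(u)(\nabla u,\nabla u)+\Phi'(u)g.\tag{3.6}
$$

*Proof.* For $(\rho,\theta)$ near $(\rho_\infty,\theta_\infty)$, follow the adiabat

$$
\frac{d\theta}{d\rho}=\frac{\theta P_\theta}{c_V\rho^2}
$$

from $(\rho,\theta)$ to the density $\rho_\infty$. Call the temperature reached $\theta_\infty+S(\rho,\theta)$. Then $S$ is smooth and constant on adiabats, so

$$
c_V\rho^2S_\rho+\theta P_\theta S_\theta=0,\qquad S(\rho_\infty,\theta)=\theta-\theta_\infty.
$$

The function $S$ plays the role of the entropy. Its construction requires no thermodynamic relation between $P$ and $c_V$.

When we compute $(\partial_t+v\cdot\nabla)S$ from (1.1), the terms linear in $\operatorname{div}v$ cancel. Hence

$$
\begin{aligned}
\partial_t(\rho S)+\operatorname{div}(\rho Sv)&=c_V^{-1}S_\theta(\kappa\Delta\theta+\Psi)\\
&=c_V^{-1}\big(\kappa\operatorname{div}(S_\theta\nabla\theta)+S_\theta\Psi-\kappa\nabla S_\theta\cdot\nabla\theta\big).
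\end{aligned}
$$

The last two terms are quadratic forms in $\nabla u$. When $f=0$, the quantities $\rho$ and $\rho v$ satisfy conservation laws.

The map $u\mapsto(\rho-\rho_\infty,\rho v,\rho S)$ vanishes at $0$, and its Jacobian there is triangular and invertible. Let $\Phi$ be this map multiplied by the inverse of that Jacobian. The three balance laws use (1.1) only to substitute for $\partial_tu$. They therefore amount to a pointwise identity

$$
\Phi'(u)\big(N(u)-Lu\big)=\operatorname{div}G(u,\nabla u)+H(u)(\nabla u,\nabla u),
$$

valid for every $C^2$ function $u(x)$ with values near $0$. Here $G$ is smooth, and we may take $G(0)=0$.

Comparing linear parts gives $-La=\operatorname{div}\big(G'(0)(a,\nabla a)\big)$ for all $a$. By the chain rule, (3.6) holds with

$$
Q(u,\nabla u)=G(u,\nabla u)-G'(0)\big(\Phi(u),\Phi'(u)\nabla u\big),
$$

and this function vanishes to second order at $0$. ∎

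**Lemma 5.** *Let $u_1,u_2\in\mathcal B$ and $\|g\|_{-3/2,2}\lesssim\varepsilon$. Let $w,y,q,r$ be the differences between the values at $u_1$ and at $u_2$ of*

$$
u,\qquad\Phi(u),\qquad\operatorname{div}Q(u,\nabla u),\qquad H(u)(\nabla u,\nabla u)+\Phi'(u)g,
$$

*respectively. Then*

$$
\|y-w\|_{s,2}\lesssim\varepsilon\|w\|_{s,2},\qquad\|w\|_{s,2}\lesssim\|y\|_{s,2}\qquad(-\tfrac32\le s\le s_*),\tag{3.7}
$$

$$
[q]_{s-2}\lesssim\varepsilon\|w\|_{s,3}\quad(0\le s\le s_*),\qquad[r]_{-3/2}\lesssim\varepsilon\|w\|_{s_*,3}.\tag{3.8}
$$

*Proof.* We have $y=(I+F(u_1,u_2))w$ with $F(0)=0$. Applying (2.3) to $F$ and to $(I+F)^{-1}$ gives (3.7). The bound on $q$ follows from (2.4), since $Q'(0)=0$.

The function $r$ is a sum of products $\nabla u_i\nabla w$, $(\nabla u_1\nabla u_1)w$ and $gw$, with coefficients $F(u_1,u_2)$. By (2.3) we may ignore the coefficients. Lemma 2 with indices $(-\frac12,s_*-1)$ gives

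$$
\|\nabla u_i\nabla w\|_{-3/2,2}\lesssim\varepsilon\|w\|_{s_*,3},\qquad\|\nabla u_1\nabla u_1\|_{-3/2,2}\lesssim\varepsilon^2.
$$

Lemma 2 with indices $(-\frac32,s_*)$ then bounds the two products that contain $w$ undifferentiated. ∎

## 4. One matrix inequality

Let $L(\xi)$ be the symbol of $L$. For $w=(\sigma,z)=(\sigma,v,\eta)\in\mathbb C^5$, set

$$
K(\xi)w=(1+|\xi|^2)^{-1}(-i\xi\cdot v,\ i\xi\sigma,\ 0).
$$

The matrix $K$ is Hermitian, and $|K|\le\min(1,|\xi|^{-1})$. The first-order part of $L(\xi)$ is skew-Hermitian, so $\operatorname{Re}\langle Lw,w\rangle\ge c|\xi|^2|z|^2$. Also,

$$
\begin{aligned}
(1+|\xi|^2)\operatorname{Re}\langle Lw,Kw\rangle&\ge\alpha|\xi|^2|\sigma|^2-\alpha|\xi\cdot v|^2-C|\xi|^2(1+|\xi|)|\sigma||z|\\
&\ge\tfrac\alpha2|\xi|^2|\sigma|^2-C(1+|\xi|^2)|\xi|^2|z|^2.
\end{aligned}
$$

For a small fixed $\gamma>0$, the matrix $M=I+\gamma K$ therefore satisfies $\frac12\le M\le2$ and

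$$
\operatorname{Re}\langle L(\xi)w,M(\xi)w\rangle\ge c\Big(\frac{|\xi|^2}{1+|\xi|^2}|\sigma|^2+|\xi|^2|z|^2\Big).\tag{4.1}
$$

### Low frequencies

Differentiating $\langle w,Mw\rangle$ along $\dot w=-L(\xi)w$ shows that $|e^{-tL(\xi)}|\le2e^{-c|\xi|^2t}$ for $|\xi|\le1$. Hence $\|e^{-tL}\Delta_ja\|\le2e^{-c4^jt}\|\Delta_ja\|$ for $j\le0$, and

$$
[e^{-tL}a]_s\lesssim\langle t\rangle^{-(s-s')/2}[a]_{s'}\qquad(0\le s-s'\le3).\tag{4.2}
$$

Suppose that $(\partial_t+L)y=h$ on $[t_0,t]$. Apply Duhamel's formula to each $\Delta_jy$, and use $\int_0^\infty4^je^{-c4^j\tau}d\tau=1/c$. For the same $s,s'$ we obtain

$$
[y(t)]_s\lesssim\langle t-t_0\rangle^{-(s-s')/2}[y(t_0)]_{s'}+\sup_{[t_0,t]}[h]_{s-2}.\tag{4.3}
$$

### High frequencies

Let $u_1,u_2\in\mathcal B$. We treat two cases together:

- **(A)** $m=k-1$;
- **(B)** $m=k$ and $u_2=0$.

Put $w=u_1-u_2=(\sigma,z)$ with $z=(v,\eta)$, and

$$
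h=N(u_1)-N(u_2),\qquad D=\|w\|_{s_*,m}+\|\nabla^{m+1}z\|.
$$

**Lemma 6.** *In both cases, if $D<\infty$, then*

$$
\|\nabla^{m-1}h\|+\|\nabla^mh^\sigma+v_1\cdot\nabla\nabla^m\sigma\|\lesssim\varepsilon D.
$$

*Proof.* We have $\|Jw\|_{s_*,m-1}\lesssim D$. So the first term is bounded by (2.3), applied to (3.3) in case (A) and to (3.2) in case (B).

Next, $h^\sigma=-\operatorname{div}(\sigma v_1)-\operatorname{div}(\sigma_2v)$. By Leibniz' rule and (2.2),

$$
\|\nabla^m\operatorname{div}(\sigma v_1)-v_1\cdot\nabla\nabla^m\sigma\|\lesssim\|\nabla v_1\|_{s_*,m}\|\sigma\|_{s_*,m}.
$$

The two factors are $O(\varepsilon)$ and $O(D)$ in case (A), and $O(D)$ and $O(\varepsilon)$ in case (B). Finally, $\sigma_2v=0$ in case (B), while in case (A) we have $\|\nabla^k(\sigma_2v)\|\lesssim\|\sigma_2\|_{s_*,k}\|v\|_{s_*,k}\lesssim\varepsilon D$. ∎

Let $\Pi_n$ be the Fourier projection onto $|\xi|\le n$, where $n\ge1$. We will construct solutions from the truncated equation

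$$
\partial_tu+Lu=\Pi_n\big(N(u)+g\big),\qquad u=\Pi_nu.\tag{4.4}
$$

**Lemma 7.** *In case (A), let $u_1,u_2$ be small solutions on $[t_0,t]$ with the same force, and put $d=0$. In case (B), let $u_1\in C^1([t_0,t];X)$ be a solution of (4.4) with values in $\mathcal B$, and put $d=\delta$. Then*

$$
\begin{aligned}
&\|\nabla^mw(t)\|^2+\int_{t_0}^te^{-c(t-\tau)}D^2\,d\tau\\
&\qquad\lesssim e^{-c(t-t_0)}\|\nabla^mw(t_0)\|^2+\int_{t_0}^te^{-c(t-\tau)}\big([w]_{s_*}^2+d^2\big)\,d\tau.
\end{aligned}
$$

*Proof.* Regard $M$ as a Fourier multiplier and let $E=\langle\nabla^mw,M\nabla^mw\rangle$, which is comparable to $\|\nabla^mw\|^2$. In both cases $\nabla^mw\in L^\infty H^1$ and $\partial_t\nabla^mw\in L^\infty H^{-1}$. So (C1), applied to $M^{1/2}\nabla^mw$, gives

$$
\tfrac12E'+\langle L\nabla^mw,M\nabla^mw\rangle=\langle\nabla^m\tilde h,M\nabla^mw\rangle.
$$

Here $\tilde h=h$ in case (A). In case (B), $\tilde h=h+g$, and the projection drops out because $\Pi_nw=w$.

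By (4.1), the second term on the left is at least $cD^2-C[w]_{s_*}^2$. Indeed, the only parts of $D$ that (4.1) does not control involve the frequencies $|\xi|\le1$, and these parts are $O([w]_{s_*})$.

The right side equals

$$
\langle\nabla^mh^\sigma,\nabla^m\sigma\rangle+\langle\nabla^m\tilde h^z,\nabla^mz\rangle+\gamma\langle\nabla^m\tilde h,K\nabla^mw\rangle.
$$

The first term is $O(\varepsilon D^2)$, by Lemma 6 and the identity

$$
\langle v_1\cdot\nabla\nabla^m\sigma,\nabla^m\sigma\rangle=-\tfrac12\int\operatorname{div}v_1\,|\nabla^m\sigma|^2\,dx.
$$

In the other two terms, move one derivative to the second factor and use $|\xi||K|\le1$. They are then at most $C\|\nabla^{m-1}\tilde h\|D\lesssim(\varepsilon D+d)D$.

For small $\varepsilon$, we obtain $E'+cD^2\lesssim[w]_{s_*}^2+d^2$. Since $E\le2D^2$, Gronwall's inequality finishes the proof. ∎

## 5. Existence

We construct the solutions in (i) and (ii) at the same time. By (3.4), equation (4.4) is an ODE in the Banach space $\Pi_nX$. Its vector field is continuous in $t$, and bounded and Lipschitz on $\mathcal B\cap\Pi_nX$. Let $u_n$ be its solution for $t\ge t_0$, where

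- for (i), $t_0=-n$ and $u_n(t_0)=0$;
- for (ii), $t_0=0$ and $u_n(t_0)=\Pi_nu_0$.

**Uniform bound.** Suppose that $\mathcal N:=\sup_{[t_0,t_1]}\|u_n\|_X\le\varepsilon$. The function $u_n$ solves (3.1) with $g$ replaced by

$$
g_n=g-(1-\Pi_n)\big(N(u_n)+g\big).
$$

The correction has no frequencies in $|\xi|\le n$, and it is $O(\varepsilon)$ in $H^2$ by (3.4). Therefore

$$
[g_n]_{-3/2}\le\delta,\qquad\|g_n\|_{-3/2,2}\lesssim\varepsilon,\qquad\|g_n-g\|\lesssim n^{-2}.
$$

Apply Lemmas 4 and 5 with $(u_1,u_2)=(u_n,0)$ and force $g_n$. They give

$$
(\partial_t+L)\Phi(u_n)=q+r+g_n,\qquad[q+r+g_n]_{-3/2}\lesssim\delta+\varepsilon\mathcal N.
$$

By (4.3) with $s=s'=\frac12$, and by (3.7), we get $[u_n]_{1/2}\lesssim\delta+\varepsilon\mathcal N$ on $[t_0,t_1]$. Lemma 7(B) then gives the same bound for $\|\nabla^ku_n\|$. For small $\varepsilon$, it follows that $\mathcal N\le C_0\delta$, where $C_0\ge1$ is independent of $n$ and $t_1$.

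Take $\delta_0=\varepsilon/(2C_0)$. Then $u_n$ never reaches the boundary of $\mathcal B$. So it exists for all $t\ge t_0$ and satisfies $\|u_n\|_X\le C_0\delta$. Lemma 7 also bounds $\nabla^{k+1}z_n$ in $L^2_{\rm loc}L^2$, uniformly in $n$.

**Passage to the limit.** Since $k\ge4$, the functions $u_n(t)$ are bounded in $C^{2,1/2}(\mathbb R^3)$, and $\partial_tu_n$ is bounded in $H^2\subset L^\infty$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly in $(t,x)$, together with two space derivatives. Since $g_n\to g$, the limit $u$ solves (3.1). In case (i) it is defined for all $t\in\mathbb R$. In case (ii) it satisfies $u(0)=u_0$.

Closed balls of $X$ are convex, closed and bounded in the Hilbert space $\dot H^1\subset L^6$, so they are weakly compact there. Hence $\|u(t)\|_X\le C_0\delta$ for every $t$. Weak compactness also gives $\nabla^{k+1}z\in L^2_{\rm loc}L^2$.

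**Continuity in $X$.** By (3.5), $u$ is continuous in the seminorm $[\,\cdot\,]_{1/2}$. By (3.1) and Lemma 6(B),

$$
\partial_t\nabla^kz\in L^2_{\rm loc}H^{-1},\qquad(\partial_t+v\cdot\nabla)\nabla^k\sigma\in L^2_{\rm loc}L^2.
$$

So $\nabla^ku$ is continuous in $L^2$, by (C1) and (C2). This proves the existence statements and the bounds in (i) and (ii).

## 6. Stability

In this section we abbreviate $\|\cdot\|_s=\|\cdot\|_{s,k-1}$.

**Proposition 8.** *Let $u_1,u_2$ be small solutions on $[0,t_1]$ with the same force, and let $w=u_1-u_2$. Suppose that $-\frac32\le s_0\le\frac12$ and $I_0:=\|w(0)\|_{s_0}<\infty$. Then*

$$
\|w(t)\|_s\lesssim\langle t\rangle^{-(s-s_0)/2}I_0\qquad(s_0\le s\le s_*,\ \ 0\le t\le t_1).
$$

*Neither the constant nor the required smallness of $\varepsilon$ depends on $t_1$, $s_0$ or $s$.*

*Proof.* In the notation of Lemma 5, $(\partial_t+L)y=q+r$. Put $\omega=(s_*-s_0)/2$ and

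$$
\mathcal M_0=\sup_{[0,t_1]}\|w(t)\|_{s_0},\qquad\mathcal M_*=\sup_{[0,t_1]}\langle t\rangle^\omega\|w(t)\|_{s_*}.
$$

We will show that $\mathcal M_*\lesssim\mathcal M_0\lesssim I_0$.

*Step 0: both suprema are finite.* This is clear for $\mathcal M_*$. Let

$$
s_1=1+\tfrac{s_0}2\in[\tfrac14,\tfrac54],\qquad b=\tfrac{s_1-s_0}2\in[\tfrac38,\tfrac78].
$$

Duhamel's formula, (4.2) and Lemma 5 give

$$
[y(t)]_{s_0}\lesssim I_0+\varepsilon\int_0^t\Big(\langle t-\tau\rangle^{b-1}\|w(\tau)\|_{s_1}+\langle t-\tau\rangle^{-\frac{s_0}2-\frac34}\|w(\tau)\|_{s_*}\Big)d\tau.\tag{6.1}
$$

Since $s_1\ge\max(s_0,0)$, estimate (3.5) gives $[w(\tau)]_{s_1}\le I_0+C\tau$. So the right side of (6.1) is bounded on $[0,t_1]$, and $\mathcal M_0<\infty$ by (3.7).

*Step 1: boundedness implies decay.* Since $s_*-2\ge-\frac32$, estimate (3.8) gives $[q+r]_{s_*-2}\lesssim\varepsilon\|w\|_{s_*}$. Apply (4.3) on $[t/2,t]$ with $(s,s')=(s_*,s_0)$, and use (3.7). We obtain

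$$
[w(t)]_{s_*}\lesssim\langle t\rangle^{-\omega}(\mathcal M_0+\varepsilon\mathcal M_*).
$$

By Lemma 7(A), $\|\nabla^{k-1}w(t)\|$ obeys the same bound. Thus $\mathcal M_*\lesssim\mathcal M_0+\varepsilon\mathcal M_*$, and so $\mathcal M_*\lesssim\mathcal M_0$ for small $\varepsilon$. By log-convexity,

$$
\|w(t)\|_s\lesssim\langle t\rangle^{-(s-s_0)/2}\mathcal M_0\qquad(s_0\le s\le s_*).\tag{6.2}
$$

*Step 2: decay implies boundedness.* Insert (6.2) into (6.1). The two resulting integrals are bounded uniformly in $t$ and $s_0$:

$$
\int_0^t\langle t-\tau\rangle^{b-1}\langle\tau\rangle^{-b}d\tau\le\int_0^1(1-x)^{b-1}x^{-b}dx=\frac\pi{\sin\pi b},
$$

$$
\int_0^t\langle t-\tau\rangle^{-\frac{s_0}2-\frac34}\langle\tau\rangle^{-\omega}d\tau\le2\int_0^\infty\langle\tau\rangle^{-\frac{s_*}2-\frac34}d\tau<\infty.
$$

For the second integral, we replaced both brackets by their minimum.

With (3.7), we get $[w(t)]_{s_0}\lesssim I_0+\varepsilon\mathcal M_0$. By Lemma 7(A), $\|\nabla^{k-1}w(t)\|$ obeys the same bound. Hence $\mathcal M_0\lesssim I_0$ for small $\varepsilon$, and (6.2) is the claim. ∎

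## 7. End of the proof of Theorem 1

**(i)** Let $w$ be the difference of two small solutions on $\mathbb R$. Proposition 8 with $s_0=\frac12$, started at time $t_0$, gives

$$
\|w(t)\|_{s_*,k-1}\lesssim\varepsilon\,\langle t-t_0\rangle^{-(s_*-1/2)/2}.
$$

Letting $t_0\to-\infty$ shows that $w=0$. If $f$ is $T$-periodic, then $\bar u(\cdot+T)$ is also a small solution on $\mathbb R$, so it equals $\bar u$.

**(ii)** Let $u$ be the solution from §5, and let $\tilde u\in C([0,\infty);X)$ be another solution with the same data. Suppose that $[0,t']$ is the largest initial interval on which they agree, with $t'<\infty$. Then $\|\tilde u(t')\|_X\le\varepsilon/2$, so $\tilde u$ remains small for a short time after $t'$. Proposition 8 with $I_0=0$ shows that $\tilde u=u$ during that time, a contradiction.

**(iii)** Let $w=u-\bar u$ and $s_0=-3(\frac1p-\frac12)\in[-\frac32,0]$. By (2.1),

$$
I_0=\|w(0)\|_{s_0,k-1}\lesssim\|w(0)\|_{L^p\cap\dot H^k}.
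$$

Let $s_0<s<s_*$. Use Proposition 8 with index $s_0$ on the shells where $4^j\langle t\rangle\le1$, and with index $s_*$ on all other frequencies. This gives

$$
\begin{aligned}
\|w(t)\|_{\dot H^s}^2&\lesssim\sum_{j\le0}4^{js}\|\Delta_jw\|^2+\|\nabla^{k-1}w\|^2\\
&\lesssim I_0^2\sum_{4^j\langle t\rangle\le1}4^{j(s-s_0)}+I_0^2\,\langle t\rangle^{-(s_*-s_0)}\Big(1+\sum_{4^j\langle t\rangle>1}4^{j(s-s_*)}\Big)\\
&\le C_{s,p}\,\langle t\rangle^{-(s-s_0)}I_0^2.
\end{aligned}
$$

Since $\frac{s-s_0}2=\frac s2+\frac32(\frac1p-\frac12)$, the theorem is proved. ∎
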